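# Minimum Partitions into Chains and Antichains: The Approximation Threshold, and a Scheme for Sequences

Claude

*Autonomous unpublished manuscript*

## Abstract

Minimum Chain-Antichain Partition (MCAP) asks to partition an acyclic digraph $G=(V,E)$ into the fewest sets, each a chain or an antichain. Its best-known special case, Minimum Monotone Partition (MMP), asks to partition a sequence of $n$ distinct numbers into the fewest monotone subsequences. Both problems are NP-hard, and their best approximation ratio has remained $1.71$ [Fomin, Kratsch and Novelli, FCT'01].

We build on the flows and potentials with which Cáceres, Grigorjew, Jiamjitrak and Tomescu compute maximum coverage chains and antichains. We obtain:

- For MCAP, a $(1+1/\sqrt2+\varepsilon)$-approximation in $|E|^{1+o(1)}/\varepsilon$ time.
- For MMP, a $(1+\varepsilon)$-approximation in quasi-polynomial $n^{O(\varepsilon^{-3}\log^4 n)}$ time.

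We then show that $1+1/\sqrt2\approx1.707$ is the exact approximation threshold of MCAP under the Small Set Expansion Hypothesis. Assuming only $\mathrm P\ne\mathrm{NP}$, MCAP has no polynomial-time approximation scheme.

## 1 Introduction

Reachability in a directed acyclic graph (DAG) $G=(V,E)$ is a partial order. A *chain* is a set of pairwise comparable vertices, and an *antichain* is a set of pairwise incomparable vertices. The problem MCAP asks for a smallest partition of $V$ into parts of these two kinds. The optimum $z(G)$ is known as the cochromatic number of the comparability graph. A sequence of distinct numbers defines an order whose chains are its increasing subsequences and whose antichains are its decreasing subsequences. We write MMP for MCAP on these orders. Small monotone partitions are used in adaptive sorting and compression [3] and in pattern matching [13].

If only one kind of part is allowed, the theorems of Dilworth and Mirsky lead to polynomial-time algorithms. With both kinds, Wagner [20] showed that MMP is already NP-hard. Brandstädt and Kratsch [5] showed that $\sqrt{2n}$ monotone subsequences always suffice. Heggernes et al. [15] showed that both problems are fixed-parameter tractable in the optimum.

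The closest work to ours is that of Fomin, Kratsch and Novelli [11], who used Greene-Kleitman theory to approximate both problems within $1.71$. Di Stefano et al. [9] later gave a flow-based linear program for MMP, with a rounding of ratio $2$, and Demange et al. [8] studied related problems. These works leave open whether $1.71$ can be lowered, and in particular whether there is an approximation scheme. We know of no earlier ratio below $1+1/\sqrt2$ for either problem, even in quasi-polynomial time, and of no earlier constant-factor hardness.

Recently, Cáceres et al. [6] gave almost linear time algorithms for covering the most vertices with $k$ chains, or with $k$ antichains. Following Schrijver [18], they compute a minimum cost circulation on the DAG itself. The flow encodes the chains. The residual distances form a monotone integer *potential*, and the antichains consist of the vertices across which this potential changes.

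### 1.1 Overview of our results

We apply this framework to partitions that mix chains and antichains. Used directly, it speeds up the known approximation. The ratio below is that of [11], and only the running time is new.

**Theorem 1.** *MCAP can be approximated within $1+1/\sqrt2$ in polynomial time. For $0<\varepsilon\le1$, it can be approximated within $1+1/\sqrt2+\varepsilon$ in $|E|^{1+o(1)}/\varepsilon$ time.*

For sequences, *both* halves of a solution can be written as potentials on one planar grid. Potentials can be added and rounded, and this lets us approach ratio $1$.

**Theorem 2.** *For $0<\varepsilon\le1$, MMP has a deterministic $(1+\varepsilon)$-approximation running in $n^{O(\varepsilon^{-3}\log^4n)}$ time.*

In particular, MMP is not APX-hard unless NP has quasi-polynomial time algorithms. The algorithm is a dynamic program over a recursive subdivision, in the tradition of Arora [2] and of Adamaszek and Wiese [1]. The difficulty is that a cut may be crossed by all the subsequences of the solution. We add a small amount of slack to the optimal potentials. We then show that, outside a negligible set of boxes, one of the two ways of halving a box lets us round both potentials to polylogarithmically many values on the cut.

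For general DAGs, the ratio of Theorem 1 is optimal under the Small Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer [17].

**Theorem 3.** *Assuming SSEH, for every $\varepsilon>0$ it is NP-hard to approximate MCAP within $1+1/\sqrt2-\varepsilon$.*

The hypothesis enters only through a hardness result of Manurangsi [16] for balanced bicliques, from which we give a combinatorial reduction. Without the hypothesis we obtain a smaller constant.

**Theorem 4.** *It is NP-hard to approximate MCAP within any constant factor below $120/119$.*

We leave two questions open: whether the running time of Theorem 2 can be made polynomial, and whether Theorem 3 holds without SSEH.

Section 2 collects our tools. Sections 3 and 4 prove Theorems 1 and 2, and Section 5 proves Theorems 3 and 4.

## 2 Preliminaries and potentials

We identify a DAG with its partial order, and assume $|V|=O(|E|)$ in running times. The *width* $\mathrm{wd}(X)$ and the *height* $\mathrm{ht}(X)$ of $X\subseteq V$ are the sizes of a largest antichain and of a largest chain in $X$. A *split* is a partition $(X,Y)$ of $V$, and its *cost* is $\mathrm{wd}(X)+\mathrm{ht}(Y)$. By the theorems of Dilworth and Mirsky, $z(G)$ is the minimum cost of a split. Moreover, a split yields a partition with as many parts as its cost in polynomial time.

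Let $\beta_s$ be the largest number of vertices covered by $s$ chains, and let $\lambda_s=\beta_s-\beta_{s-1}$. The sequence $\lambda_1,\lambda_2,\dots$ is non-increasing and sums to $|V|$ [12].

**Lemma 1** ([6, Theorem 1]). *Given $G$ and $s$, at most $s$ disjoint chains covering $\beta_s$ vertices can be found in $|E|^{1+o(1)}$ time.*

We also need the dual of the circulation problem in [6, 18], extended with bounds on the potential.

**Lemma 2.** *Consider a DAG with integer lower and upper bounds on its vertices, and a list of pairs $(p^{in},p^{out})$ in which $p^{in}$ reaches $p^{out}$. Among the integer functions $u$ that satisfy the bounds and are non-decreasing along edges, we can find in polynomial time one that maximizes the number of pairs with $u(p^{out})>u(p^{in})$, or report that no such function exists.*

*Proof.* For each pair add a variable $t_p$ with constraints $t_p\le u(p^{out})$ and $t_p\le u(p^{in})+1$. Maximize $\sum_p(t_p-u(p^{in}))$. Every constraint bounds one variable, or the difference of two, by an integer. The linear program is therefore totally unimodular. At an integer optimum, the term of $p$ equals $\min\{1,u(p^{out})-u(p^{in})\}\in\{0,1\}$. ∎

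The next lemma is a form of the entropy splitting of Csiszár et al. [7]. We prove it in Appendix A. We write $f(F)=\sum_{R\in F}f_R$.

**Lemma 3.** *Let $\mu$ be positive weights on a finite set, with total at most $K^2$, where $K>0$. Let $\mathcal F$ and $\mathcal S$ be families of subsets such that $\mathcal F$ contains all singletons and $|F\cap S|\le1$ for all $F\in\mathcal F$, $S\in\mathcal S$. Then there are positive weights $f,g$ such that $f_Rg_R=\mu_R$ for every element $R$, $f(F)\le K$ for every $F\in\mathcal F$, and $g(S)\le K$ for every $S\in\mathcal S$.*

Finally, we state Manurangsi's result in terms of the bipartite complement. The input of $\mathrm{Gap}(\delta)$ is a bipartite graph with $n$ vertices per side, and the task is to distinguish two cases.

- **Yes:** there are sets $S$ on the left and $T$ on the right, each of size at least $(1/2-\delta)n$, with no edge between them.
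- **No:** any two sets on opposite sides, each of size at least $\delta n$, are joined by an edge.

**Lemma 4** ([16, Section 4]). *Assuming SSEH, $\mathrm{Gap}(\delta)$ is NP-hard for every sufficiently small $\delta>0$.*

## 3 Approximate MCAP in Almost Linear Time

Let $\gamma=\min_{s\ge0}(s+\lambda_{s+1})$. The following bounds are essentially those of [5, 11].

**Lemma 5** (Theorem 1, part I). *We have $\gamma\le\sqrt{2|V|}$ and $\gamma\le(1+1/\sqrt2)\,z(G)$.*

*Proof.* Since $\lambda_{s+1}\ge\gamma-s$ for all $s$, we have $|V|\ge\gamma(\gamma+1)/2$.

For the second bound, take an optimal split $(X,Y)$, with $\mathrm{wd}(X)=a$ and $\mathrm{ht}(Y)=b$. Then $\beta_a\ge|X|$ and $\beta_{a+t}\le|X|+b(a+t)$. Hence $\lambda_{a+1}+\dots+\lambda_{a+t}\le b(a+t)$. Averaging $s+\lambda_{s+1}$ over $s=a,\dots,a+t-1$ gives
$$\gamma\le a+b+\frac{t-1}{2}+\frac{ab}{t}.$$
With $t=\max\{1,\lceil\sqrt{2ab}\,\rceil\}$, this is at most $a+b+\sqrt{2ab}\le(1+1/\sqrt2)(a+b)$. ∎

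**Lemma 6** (Theorem 1, part II). *A partition with at most $\gamma$ parts can be found in polynomial time. For $0<\varepsilon\le1$, one with at most $(1+\varepsilon)\gamma$ parts can be found in $|E|^{1+o(1)}/\varepsilon$ time.*

*Proof.* Fix $s$ and take the chains of Lemma 1. The uncovered vertices have height at most $\beta_{s+1}-\beta_s=\lambda_{s+1}$. In linear time, label each of them with the largest number of uncovered vertices on a path ending there. Vertices with equal labels form antichains, so we obtain at most $s+\lambda_{s+1}$ parts.

Trying every $s\le|V|$ proves the first claim. For the second, try only $0$ and the values $\lfloor(1+\varepsilon)^i\rfloor\le2|V|$. If $s^*$ attains $\gamma$, one of these values lies in $[s^*,(1+\varepsilon)s^*]$. This suffices because $\lambda$ is non-increasing. ∎

*Proof of Theorem 1.* Apply Lemmas 5 and 6, the latter with $\varepsilon/2$. ∎

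## 4 Approximate MMP in Quasi-Polynomial Time

We may assume that the sequence is a permutation $\pi$ of $[n]$, with $n\ge2$. Let $k$ be its optimum and let $N=2^{\lceil\log_2n\rceil}$. The elements of the grid $[2N]^2$ are called *sites*. The point $p=(x,y)$, where $y=\pi(x)$, occupies the four sites $\{2x-1,2x\}\times\{2y-1,2y\}$. We name them $p^{NW},p^{NE},p^{SW},p^{SE}$.

A *chain potential* is an integer function $u$ on sites that is non-decreasing eastwards and southwards. It *covers* $p$ if $u(p^{SE})>u(p^{NW})$. An *antichain potential* $v$ is non-decreasing eastwards and northwards, and it covers $p$ if $v(p^{NE})>v(p^{SW})$.

**Lemma 7.** *A set of points has width at most $a$ if and only if it is covered by a chain potential with values in $[0,a]$. The same holds for height and antichain potentials.*

*Proof.* Along a decreasing sequence of covered points, $u$ grows by at least one at each point and does not drop between points. Conversely, let $X$ have width at most $a$. Define $u(q)$ as the width of the set of $p\in X$ with $p^{SE}$ weakly north-west of $q$. For $p\in X$, any decreasing sequence counted at $p^{NW}$ can be extended by $p$, so $u$ covers $p$. The second statement is the mirror image. ∎

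A *box* is a product of two dyadic subintervals of $[2N]$, each of length at least $2$. Every point lies either inside or outside a box. A box is *thin* if one of its sides has length $2$, in which case it contains at most one point.

The other boxes form $L=(\log_2N)^2$ *classes* according to their side lengths. Each class tiles the grid in rows and columns. A non-thin box has two *cuts*, one vertical and one horizontal, and each divides it into two equal boxes. We write $d$ for the direction of a cut and $\bar d$ for the other direction.

For chain potentials, the *entry lines* of a box are its westmost column and northmost row of sites. Its *exit lines* are its eastmost column and southmost row. For antichain potentials, north and south are exchanged.

At the $d$-cut of a box $R$, an exit line of one half faces an entry line of the other. For a site $q$ on this exit line, let $q^+$ be its neighbor across the cut. Let $\mathrm{osc}^d_R(u)$ be the maximum minus the minimum of $u$ on this exit line.

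Fix $0<\varepsilon\le1/6$ and let $B=\lceil3L^2/\varepsilon^3\rceil+2$. A *staircase* is a monotone integer function on a line that takes at most $B$ values. A cut is *simple* for $u$ if some staircase $\phi$ satisfies
$$u(q)\le\phi(q)\le u(q^+)$$
along the whole cut. The same definitions apply to $v$.

Using Lemmas 5 and 6, we compute a *reference split* $(X',Y')$ of cost at most $2k$. A pair $(u,v)$ *misses* a point if the point is in $X'$ and is not covered by $u$, or is in $Y'$ and is not covered by $v$.

**Lemma 8** (Theorem 2, part I). *There are a chain potential $u$ with values in $[0,\bar a]$, an antichain potential $v$ with values in $[0,\bar b]$, and a recursive subdivision of the grid by cuts, such that:*

1. *$\bar a+\bar b\le(1+6\varepsilon)k$, and every point is covered by $u$ or by $v$;*
2. *every cut of the subdivision is simple for both $u$ and $v$;*
3. *the non-thin leaves of the subdivision contain at most $2\varepsilon^2k^2$ missed points in total.*

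*Proof.* Let $(X^*,Y^*)$ be an optimal split, with $\mathrm{wd}(X^*)=a$ and $\mathrm{ht}(Y^*)=b$. Let $u^*,v^*$ be its potentials from Lemma 7. Let $D=(X'\cap Y^*)\cup(Y'\cap X^*)$. As in [10, 15], this set is small, because a chain and an antichain share at most one point:
$$|D|\le\mathrm{wd}(X')\,b+\mathrm{ht}(Y')\,a\le2k^2.$$
Let $\mu_R$ be the number of points of $D$ in the box $R$, and set
$$K=\sqrt2\,k,\qquad\eta=\varepsilon/L,\qquad\Lambda=3L/\varepsilon^2.$$

**Step 1: weights on the cuts.** Call a set of boxes of one class *$d$-falling* if it satisfies two conditions:

- no member is strictly south-west of another, that is, in an earlier column and a lower row;
- no two members have collinear $d$-cuts.

Define *$d$-rising* sets in the same way, with north-west in place of south-west.

A $d$-falling set and a $\bar d$-rising set share at most one box. Indeed, two common boxes would have to lie in the same row or in the same column, and each possibility is forbidden by one of the two sets.

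For each class and each $d$, apply Lemma 3 to the boxes with $\mu_R>0$, and give weight zero to the other boxes. We obtain weights with
$$f^d_R\,g^{\bar d}_R=\mu_R,\tag{1}$$
such that $f^d$ sums to at most $K$ on every $d$-falling set and $g^d$ sums to at most $K$ on every $d$-rising set.

**Step 2: adding slack.** Consider walks on the sites that use unit steps east and south. The *length* of a walk is the sum of $\lfloor\eta f^d_R\rfloor$ over the cuts $(R,d)$ that it crosses. In each class, the boxes whose $d$-cuts are crossed form a $d$-falling set. Every walk therefore has length at most $2L\eta K=2\varepsilon K$.

Let $\psi(q)$ be the greatest length of a walk ending at $q$, and put $u=u^*+\psi$. Then $u$ is a chain potential covering $X^*$, and along the $d$-cut of any non-thin box $R$,
$$u(q^+)\ge u(q)+\lfloor\eta f^d_R\rfloor.\tag{2}$$
Define $v$ symmetrically, using $v^*$, the weights $g^d$, and walks going east and north. Let $\bar a$ and $\bar b$ be the largest values of $u$ and $v$. Then
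$$\bar a+\bar b\le k+4\varepsilon K\le(1+6\varepsilon)k\le2k,$$
which proves property 1.

**Step 3: few points lie in bad boxes.** Fix a class, a direction $d$ and an integer $t\in[1,\bar a]$. Consider the boxes for which $\min u<t\le\max u$ on the exit line at the $d$-cut. We claim that they form a $d$-rising set.

Suppose that $R$ is strictly north-west of $R'$, or that their $d$-cuts are collinear and $R$ is north or west of $R'$. Then every site on the line of $R$ is weakly north-west of every site on the line of $R'$. So the maximum of $u$ on the first line is at most its minimum on the second, and the two boxes cannot both qualify. This proves the claim.

Each box qualifies for exactly $\mathrm{osc}^d_R(u)$ values of $t$. Summing over $t$ gives $\sum_R\mathrm{osc}^d_R(u)\,g^d_R\le\bar aK$, where $R$ ranges over the class. Together with the mirror inequality for $v$, this yields
$$\sum_R\Big(\mathrm{osc}^d_R(u)\,g^d_R+\mathrm{osc}^d_R(v)\,f^d_R\Big)\le(\bar a+\bar b)K\le3k^2.\tag{3}$$
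Call a non-thin box *bad* if its term in (3) exceeds $\Lambda\mu_R$ for some $d$. Summing over all classes and both directions,
$$\sum_{R\text{ bad}}\mu_R\le\frac{6Lk^2}{\Lambda}=2\varepsilon^2k^2.\tag{4}$$

**Step 4: the other boxes have a simple cut.** Let $R$ be non-thin and not bad, with $\mu_R>0$. Choose $d$ so that $f^d_R\ge f^{\bar d}_R$. By (1) we have $f^d_Rg^{\bar d}_R=f^{\bar d}_Rg^d_R$, so the same direction also satisfies $g^d_R\ge g^{\bar d}_R$. Hence
$$\mathrm{osc}^d_R(u)\le\frac{\Lambda\mu_R}{g^d_R}=\Lambda f^{\bar d}_R\le\Lambda f^d_R,\qquad
\mathrm{osc}^d_R(v)\le\frac{\Lambda\mu_R}{f^d_R}=\Lambda g^{\bar d}_R\le\Lambda g^d_R.$$
Let $\Delta=1+\lfloor\eta f^d_R\rfloor$ and $\phi(q)=\Delta\lceil u(q)/\Delta\rceil$. By (2),
$$u(q)\le\phi(q)\le u(q)+\Delta-1\le u(q^+).$$
The function $\phi$ is monotone and takes at most $\mathrm{osc}^d_R(u)/\Delta+2\le\Lambda/\eta+2\le B$ values. So the $d$-cut is simple for $u$. The same argument with $g^d_R$ shows that it is simple for $v$.

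**Step 5: the subdivision.** Start with the whole grid. Stop at a box if it is thin, is bad, or has $\mu_R=0$. Otherwise cut it as in Step 4. This gives property 2. Every missed point belongs to $D$, so (4) gives property 3. ∎

The objects of Lemma 8 depend on the unknown optimum. The algorithm does not compute them, but searches over all subdivisions and staircases.

**Lemma 9** (Theorem 2, part II). *A partition of $\pi$ into at most $(1+8\varepsilon)k$ monotone subsequences can be found in $n^{O(B)}$ time.*

*Proof.* We run the following procedure for all integers $0\le\bar a,\bar b\le2n$ and return the best partition. Chain potentials and their staircases are restricted to values in $[0,\bar a]$. Antichain potentials and their staircases are restricted to $[0,\bar b]$.

A *frame* of a box assigns, for each of the two kinds of potential, a staircase to each of the four boundary lines. A pair of potentials on the box *obeys* the frame if each potential is at least its staircases on its entry lines and at most its staircases on its exit lines.

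We process boxes by increasing size. For each box and frame, we store the candidate pair that leaves the fewest points covered by neither potential, if any candidate exists. There are two kinds of candidates.

- **No cut.** Apply Lemma 2 twice to the sites of the box. Find a chain potential covering the most points of $X'$ and an antichain potential covering the most points of $Y'$, both subject to the frame. If the box is thin and contains a point, also try moving that point to the other side of the reference split.
- **A cut.** Choose a cut and one staircase on it for each potential. Use the staircase as an upper bound on the exit line and as a lower bound on the facing entry line. The other lines of the two halves inherit the frame. Combine the pairs stored for the halves, if both exist. The shared staircases ensure monotonicity across the cut, so the result is a pair of potentials obeying the frame.

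The whole grid gets the constant frame with lower bounds $0$ and upper bounds $\bar a$ and $\bar b$. There are $O(n^2)$ boxes and $n^{O(B)}$ staircases per line, which gives the running time.

Now take $\bar a,\bar b,u,v$ and the subdivision from Lemma 8. The staircases of its cuts induce a frame on each of its boxes, and $(u,v)$ obeys all these frames. At a thin leaf, the stored pair leaves no point uncovered. At any other leaf, it leaves at most as many points uncovered as $(u,v)$ misses there. By induction up the subdivision, the pair stored for the whole grid leaves at most $2\varepsilon^2k^2$ points uncovered.

By Lemma 7, we can partition the covered points into at most $\bar a+\bar b\le(1+6\varepsilon)k$ monotone subsequences. By Lemmas 5 and 6, we can partition the remaining points into at most $\sqrt{4\varepsilon^2k^2}=2\varepsilon k$ more. ∎

*Proof of Theorem 2.* Apply Lemma 9 with $\varepsilon/8$. ∎

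## 5 Limits of Approximation for MCAP

In a *weighted poset*, each element $x$ has a positive integer *width weight* $\omega(x)$ and a positive integer *height weight* $h(x)$. The cost of a split $(X,Y)$ is the largest $\omega$-weight of an antichain in $X$ plus the largest $h$-weight of a chain in $Y$. To *substitute* a poset for $x$ is to replace $x$ by that poset, each of whose elements inherits the relations of $x$.

**Lemma 10.** *A weighted poset with polynomially bounded weights can be converted in polynomial time into an unweighted poset with the same optimum.*

*Proof.* Substitute for each $x$ a block of $\omega(x)$ mutually incomparable chains, each with $h(x)$ elements. Assigning whole blocks turns a weighted split into a split of equal cost.

Conversely, let $(X,Y)$ split the new poset. If some chain of the block of $x$ lies entirely in $Y$, assign $x$ to the second side. Otherwise $X$ contains an antichain of $\omega(x)$ elements of the block, and we assign $x$ to the first side. The cost does not increase. ∎

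We prove Theorem 3 in three parts. The first builds a poset of height two for which it is hard to tell whether deleting an antichain halves the width or barely changes it. The construction is based on the tribes function of Ben-Or and Linial [4].

**Lemma 11** (Theorem 3, part I). *For every $0<\sigma<1$ and every sufficiently small $\delta>0$, an instance of $\mathrm{Gap}(\delta)$ can be converted in polynomial time into a poset $Q$ of height $2$ and some width $w$ such that:*

- *in the yes case, some split has $\mathrm{ht}(Y)\le1$ and $\mathrm{wd}(X)\le(1/2+\sigma)w$;*
- *in the no case, every split with $\mathrm{ht}(Y)\le1$ has $\mathrm{wd}(X)\ge(1-\sigma)w$.*

*Proof.* Compute a maximal matching of the input. If it leaves at least $\delta n$ vertices unmatched on each side, we are in the yes case. We then replace the input by the yes-instance consisting of two disjoint edges. Otherwise, we add fewer than $\delta n$ edges to complete a perfect matching. This preserves the no case. In the yes case, we remove the endpoints of the new edges from $S$.

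Identifying matched vertices gives a reflexive relation $\to$ on $[n]$. In the yes case, $|S|,|T|\ge(1/2-2\delta)n$ and there is no arc from $S$ to $T$. In particular, $S$ and $T$ are disjoint. In the no case, there is an arc from any set of density at least $\delta$ to any such set.

**Construction.** Let $s$ be a large constant, and let $m=\lceil2^s\ln2\rceil$ and $M=m+s$. We choose $\delta$ small in terms of $s$ and $\sigma$. Let $\Omega$ be the set of $M\times s$ matrices with entries in $[n]$, and let $w=|\Omega|$.

The poset $Q$ has a lower element $A^-$ and an upper element $A^+$ for each $A\in\Omega$. We put $A^-<C^+$ if there is an injection $\iota:[m]\to[M]$ such that
$$A_{i,j}\to C_{\iota(i),j}\qquad\text{for all }i\in[m],\ j\in[s].$$
Since $A^-<A^+$ for every $A$, the width of $Q$ is $w$.

**No case.** We claim that for any two subsets of $[n]^\ell$ of density at least $\ell\delta$, some tuple of the first has arcs in all coordinates to some tuple of the second. For $\ell=1$ this is the assumption. For $\ell>1$, consider in each set the first coordinates whose fibers have density at least $(\ell-1)\delta$. These coordinates have density at least $\delta$. Choose an arc between two of them and apply induction to their fibers.

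Apply the claim with $\ell=Ms$. If $Y$ is an antichain, it has density below $Ms\delta$ in one of the two layers. Then $\mathrm{wd}(X)\ge(1-Ms\delta)w\ge(1-\sigma)w$.

**Yes case.** Call a row *true* if all its entries are in $S$, and *false* if some entry is in $T$. Let $Y$ consist of:

- the elements $A^-$ with a true row among their first $m$ rows;
- the elements $C^+$ all of whose rows are false.

A true row cannot have arcs in all coordinates to a false row, so $Y$ is an antichain. Let $X^-$ and $X^+$ be the two layers of its complement $X$.

Let $Z^-\subseteq X^-$ contain the lower elements whose first $m$ rows are false. Let $Z^+\subseteq X^+$ contain the upper elements in which between $1$ and $s$ rows are not false.

A uniformly random row is true with probability $\tau=(|S|/n)^s$, and is not false with probability $\theta=(1-|T|/n)^s$. Both tend to $2^{-s}$ as $\delta\to0$. We have
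$$\frac{|X^-|}{w}=(1-\tau)^m,\qquad\frac{|Z^-|}{w}=(1-\theta)^m,\qquad\frac{|X^+|}{w}=1-(1-\theta)^M.$$
By Markov's inequality, $|X^+\setminus Z^+|/w\le M\theta/s$. Taking $s$ large and then $\delta$ small, all four sets have size within $\sigma w/3$ of $w/2$.

Choose $C^+$ uniformly in $Z^+$. Form $A$ from the first $m$ false rows of $C$, followed by $s$ fresh uniformly random rows. Given their positions, the false rows of $C$ are independent and uniform among all false rows. So $A^-$ is uniform in $Z^-$. By reflexivity, $A^-<C^+$.

This coupling shows that a subset of either $Z^-$ or $Z^+$ has a neighborhood of at least the same relative size in the other. By Hall's theorem, there are $\min\{|Z^-|,|Z^+|\}$ disjoint comparable pairs in $X$. Therefore
$$\mathrm{wd}(X)\le|X^-|+|X^+|-\min\{|Z^-|,|Z^+|\}\le(1/2+\sigma)w.\qquad∎$$

Lexicographic powers extend this single trade-off between width and height to all proportions. Let $Q_0$ be a single element, and obtain $Q_{r+1}$ by substituting a copy of $Q_r$ for every element of $Q$.

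**Lemma 12** (Theorem 3, part II). *For every $r\ge0$:*

- *in the yes case, for every integer $0\le j\le2^r$, some split of $Q_r$ has $\mathrm{ht}(Y)\le2^r-j$ and $\mathrm{wd}(X)\le(j/2^r+r\sigma)w^r$;*
- *in the no case, every split of $Q_r$ with $\mathrm{ht}(Y)<2^r$ has $\mathrm{wd}(X)\ge(1-\sigma)^rw^r$.*

*Proof.* Both statements hold for $r=0$. We pass from $r$ to $r+1$.

In the yes case, let $(X_0,Y_0)$ be the split of Lemma 11. Split the copies replacing $X_0$ with parameter $j_1=\lceil j/2\rceil$, and those replacing $Y_0$ with parameter $j_2=\lfloor j/2\rfloor$. A chain of $Q$ has at most two elements, at most one of them in $Y_0$. So
$$\mathrm{ht}(Y)\le(2^r-j_1)+(2^r-j_2)=2^{r+1}-j.$$
An antichain of $Q$ has at most $w$ elements, at most $(1/2+\sigma)w$ of them in $X_0$. So
$$\frac{\mathrm{wd}(X)}{w^{r+1}}\le\frac{j_2}{2^r}+r\sigma+\Big(\frac12+\sigma\Big)\frac{j_1-j_2}{2^r}\le\frac{j}{2^{r+1}}+(r+1)\sigma.$$

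In the no case, suppose that $\mathrm{ht}(Y)<2^{r+1}$. The elements of $Q$ whose copies contain a chain of $2^r$ elements of $Y$ form an antichain. By Lemma 11, the other elements contain an antichain of size at least $(1-\sigma)w$. By induction, each of their copies contains an antichain of at least $(1-\sigma)^rw^r$ elements of $X$. The union of these antichains is an antichain. ∎

We now combine differently weighted copies of $Q_r$ so that, in the no case, each additional antichain saves only about one chain. This is the situation in which the averaging of Lemma 5 is tight.

**Lemma 13** (Theorem 3, part III). *Fix positive integers $t$ and $r$, and let*
$$b=\lceil t/\sqrt2\,\rceil,\qquad a=\frac{t(t+1)}{2b},\qquad\xi=2^{-r}+r\sigma.$$
*From $Q$ we can build in polynomial time a DAG $G$ and an integer $U$ such that:*

- *in the yes case, $z(G)/U\le a+b+\xi(a+t)$;*
- *in the no case, $z(G)/U\ge a+b+t-\xi(a+t)$.*

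*Proof.* Take mutually incomparable components $P_1,\dots,P_t$ and one isolated element $o$. The component $P_i$ consists of a copy $Q^{(i)}$ of $Q_r$ and an element $c_i$ above all of it. The weights are as follows.

| Element | Width weight | Height weight |
|---|---|---|
| each element of $Q^{(i)}$ | $(b+i)/(b\,w^r)$ | $(b+i)/2^r$ |
| $c_i$ | $i/b$ | $a+b+t$ |
| $o$ | $a+b+t$ | $b$ |

Multiplying by $U=b\,2^rw^r$ makes all weights polynomially bounded integers, and Lemma 10 then gives $G$. We analyze the unscaled weights. Note that $\sum_ii/b=a$ and $\sum_i(b+i)/b=a+t$.

In the yes case, put every $c_i$ in $X$ and put $o$ in $Y$. Split $Q^{(i)}$ by Lemma 12 with $j=\lceil2^ri/(b+i)\rceil$. Every chain in $Y$ then has weight at most $b$. An antichain of $X\cap P_i$ either equals $\{c_i\}$ or lies in $Q^{(i)}$. Its weight is thus at most $i/b+\xi(b+i)/b$. Summing over $i$ gives the first bound.

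In the no case, a split with $o\in X$ or with some $c_i\in Y$ costs at least $a+b+t$. In any other split, the heaviest chain of $Y$ has weight $b+y$ for some $y\ge0$. Moreover, each $X\cap P_i$ contains the antichain $\{c_i\}$, of weight $i/b$.

If $i>y$, then $Y\cap Q^{(i)}$ has no chain of $2^r$ elements, since such a chain would weigh $b+i$. By Lemma 12, $X\cap P_i$ then contains an antichain of weight at least
$$(1-r\sigma)\frac{b+i}{b}\ge\frac ib+1-\xi\,\frac{b+i}{b}.$$
At least $t-y$ indices satisfy $i>y$. The cost is therefore at least $(b+y)+a+(t-y)-\xi(a+t)$. ∎

*Proof of Theorem 3.* In Lemma 13 we have $a+b=\sqrt2\,t+O(1)$, so $(a+b+t)/(a+b)$ tends to $1+1/\sqrt2$. Choose $t$ large, then $r$ large, then $\sigma$ small, so that the ratio of the two bounds exceeds $1+1/\sqrt2-\varepsilon$. Finally, choose $\delta$ as in Lemma 11 and apply Lemma 4. ∎

For Theorem 4 we reduce from Max-Cut.

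**Lemma 14.** *From a loopless multigraph with $m\ge1$ edges and maximum cut size $c$, we can build in polynomial time a DAG $G$ with $z(G)=4m-c$.*

*Proof.* Discard isolated vertices. By Lemma 10 it suffices to build a weighted poset, which has the following elements.

- Each vertex $x$ gives two elements $x^-<x^+$, of width weight $\deg x$ and height weight $m$.
- Each edge $e=xy$ gives an element $e^+$ above $x^-,y^-$ and an element $e^-$ below $x^+,y^+$. Both have width weight $1$ and height weight $4m$.
- An isolated element $o$ has width weight $4m$ and height weight $m$.

A split costs at least $4m$ if $o\in X$ or if some edge element is in $Y$. Suppose that neither happens. The edge elements form an antichain of weight $2m$ in $X$. So the cost is also at least $4m$ if both $x^-$ and $x^+$ are in $Y$ for some $x$.

In the remaining splits, the heaviest chain of $Y$ weighs exactly $m$. We may assume that exactly one of $x^-,x^+$ is in $X$ for each $x$: if both are, moving one to $Y$ does not increase the cost. Such splits correspond to the vertex sets $S=\{x:x^-\in X\}$.

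The set $X$ has two mutually incomparable parts. The first consists of all elements $e^+$ and the elements $x^-$ with $x\in S$. Write $\mathrm e(S')$ for the number of edges inside $S'$. The heaviest antichain of this part that uses exactly the vertices $S'\subseteq S$ has weight
$$\sum_{x\in S'}\deg x+|\{e:e\cap S'=\emptyset\}|=m+\mathrm e(S').$$
This is largest for $S'=S$. Symmetrically, the second part contributes $m+\mathrm e(\bar S)$. The total cost is $3m+\mathrm e(S)+\mathrm e(\bar S)$, which is $4m$ minus the size of the cut $(S,\bar S)$. ∎

*Proof of Theorem 4.* Suppose that we can compute $z'$ with $z(G)\le z'\le(1+\rho)z(G)$. Since $c\ge m/2$, Lemma 14 gives
$$c\ge4m-z'\ge c-\rho(4m-c)\ge(1-7\rho)c.$$
For $\rho<1/119$, this estimates the maximum cut within a constant factor greater than $16/17$, which is NP-hard [14, 19]. ∎

## A Proof of the Splitting Lemma

*Proof of Lemma 3.* Let $\mathcal P=\{f\ge0:f(F)\le K\text{ for all }F\in\mathcal F\}$. This set is convex and contains a positive vector. It is compact because $\mathcal F$ contains all singletons. Hence $\sum_R\mu_R\ln f_R$ attains its maximum over $\mathcal P$ at a positive vector $f$. Set $g_R=\mu_R/f_R$.

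Let $S\in\mathcal S$. Since $S$ meets each $F\in\mathcal F$ at most once, the vector $K\mathbf 1_S$ lies in $\mathcal P$. The derivative of the objective at $f$ in the direction $K\mathbf 1_S-f$ is therefore non-positive:
$$K\,g(S)-\sum_R\mu_R\le0.$$
Since $\sum_R\mu_R\le K^2$, we obtain $g(S)\le K$. ∎
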